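\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\bY}{\overline{Y}}

\title{A short proof of the criterion for the convergence of the derivative martingale in a branching L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallein and Shi characterized the branching L\'evy processes whose derivative martingale has a non-trivial limit, by an integral condition on the branching L\'evy measure. We give a short proof of their theorem under the same assumptions. Both implications follow from the central limit theorem and one identity, obtained by integrating the KPP equation of the process over a half-line. The proof uses no spinal decomposition, no process conditioned to stay positive and no perpetual integral.
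\end{abstract}

\section{Introduction}

In a branching random walk, each particle is replaced after one unit of time by a cloud of children, whose displacements from their parent form an independent copy of a fixed point process. Branching L\'evy processes \cite{Ber16,BeM19} are the analogous systems in continuous time. In these systems the birth times may be dense.

Let $\calP$ be the set of non-decreasing sequences $\x=(x_1,x_2,\ldots)$ in $(-\infty,\infty]$ that tend to $\infty$. An entry equal to $\infty$ stands for an absent particle and is omitted from all sums. The parameters of a branching L\'evy process are $\sigma^2\ge 0$, $a\in\R$, and a sigma-finite measure $\Lambda$ on $\calP$ such that $\int (1\wedge x_1^2)\,\Lambda(\dd\x)<\infty$ and, for some $\theta\ge0$,
\begin{equation}\label{eq:exp}
\int_\calP\Big(e^{-\theta x_1}\ind{x_1<-1}+\sum_{j\ge2}e^{-\theta x_j}\Big)\Lambda(\dd\x)<\infty.
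\end{equation}

We use the Poissonian construction of the process, see \cite[Section 4.1]{IkM19}. The initial individual starts at $0$ and carries a Poisson measure with intensity $\dd s\otimes\Lambda(\dd\x)$. It moves as the L\'evy process with Gaussian coefficient $\sigma^2$ and drift $a$ whose jumps are the first entries of the atoms. At an atom $(s,\x)$, it jumps from its position $y$ to $y+x_1$ (dying if $x_1=\infty$), and children appear at $y+x_2,y+x_3,\ldots$ Each child starts an independent copy of the whole process. We write $\calN_t$ for the population at time $t$. For $u\in\calN_t$ and $s\le t$, $X_s(u)$ is the location at time $s$ of the ancestral line of $u$.

Condition \eqref{eq:exp} says that $\kappa(\theta):=\log\E\sum_{u\in\calN_1}e^{-\theta X_1(u)}$ is finite, and then $\sum_{u\in\calN_t}e^{-\theta X_t(u)-t\kappa(\theta)}$ is a martingale, called the additive martingale. At a parameter $\theta^*>0$ with
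\begin{equation}\label{eq:crit}
\theta^*\kappa'(\theta^*)=\kappa(\theta^*),\qquad
\E\sum_{u\in\calN_1}\big(X_1(u)+\kappa'(\theta^*)\big)^2e^{-\theta^*X_1(u)}\in(0,\infty),
\end{equation}
its limit is zero. One then considers the derivative martingale
\begin{equation}\label{eq:Z}
Z_t=\sum_{u\in\calN_t}\big(\theta^*X_t(u)+t\kappa(\theta^*)\big)e^{-\theta^*X_t(u)-t\kappa(\theta^*)},
\end{equation}
whose limit governs the position of the extremal particles \cite{LaS87,Aid13}.

The question of when this limit is non-trivial was settled by Yang and Ren \cite{YaR11} for branching Brownian motion. For branching random walks, A\"id\'ekon \cite{Aid13} gave a sufficient condition and Chen \cite{Che15} proved it necessary. After sufficient conditions by Shi and Watson \cite{ShW19}, Mallein and Shi \cite{MaS23} found the exact criterion for general branching L\'evy processes. Their proof biases the process by truncated martingales, under which a spine moves as a L\'evy process conditioned to stay positive. It requires a zero-one law and an integral test for perpetual integrals of that process, and a conditional Borel--Cantelli lemma. We know of no other proof; the recent article \cite{RSZ25}, for instance, quotes the criterion from \cite{MaS23}.

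The purpose of this note is to prove the theorem of Mallein and Shi by a direct argument. After an exponential weighting, the KPP equation of the process is the evolution equation of a centred L\'evy process with an extra absorption term. Started from the profile $x\mapsto\max(x,0)$, the linear evolution puts a mass of order $t$ on the negative half-line. The true solution never has mass more than $1$ there. The difference must have been absorbed, and the criterion turns out to say exactly that a profile of linear growth is absorbed at a finite rate.

Several ingredients are borrowed. The link with the KPP equation goes back to McKean \cite{McK75}. Durrett and Liggett \cite{DuL83} and Liu \cite{Liu98} studied fixed points of the smoothing transform through the Poisson equation solved by the weighted Laplace transform. The work closest to our method is that of Buraczewski, Iksanov and Mallein \cite{BIM21}. They take the A\"id\'ekon--Chen theorem as given, and obtain the tail of the limit by relating the integrability of the source term of this equation to moment conditions. Proposition~\ref{prop:test} below is in the same spirit. Integrating a KPP equation against an exponential is also the starting point of \cite{BBD18}. Finally, we prove almost sure convergence by a variant of the barrier argument of Biggins and Kyprianou \cite{BiK04}.

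\section{Main results}

We first consider the boundary case with finite variance, that is,
\begin{equation}\label{eq:boundary}
\E\sum_{u\in\calN_1}e^{-X_1(u)}=1,\qquad
\E\sum_{u\in\calN_1}X_1(u)e^{-X_1(u)}=0,
\end{equation}
\begin{equation}\label{eq:var}
\nu:=\E\sum_{u\in\calN_1}X_1(u)^2e^{-X_1(u)}\in(0,\infty).
\end{equation}
In particular, \eqref{eq:exp} holds with $\theta=1$. The two martingales become
\[
W_t=\sum_{u\in\calN_t}e^{-X_t(u)},\qquad Z_t=\sum_{u\in\calN_t}X_t(u)e^{-X_t(u)}.
\]
As usual we work with their c\`adl\`ag versions, so their limits can be computed along rational times. Write $x^+=\max(x,0)$ and $\log_+x=\log\max(x,1)$, and for $\x\in\calP$ put
\[
Y(\x)=\sum_{j\ge1}e^{-x_j},\qquad \tY(\x)=\sum_{j\ge1}x_j^+e^{-x_j}.
\]

\begin{theorem}[Mallein and Shi \cite{MaS23}]\label{thm:main}
Assume \eqref{eq:boundary} and \eqref{eq:var}. Then $Z_t$ has an almost sure limit $Z_\infty\in[0,\infty)$, and $\P(Z_\infty>0)>0$ if and only if
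\begin{equation}\label{H}
\int_\calP\Big(Y\big(\log_+(Y-1)\big)^2+\tY\log_+(\tY-1)\Big)\,\dd\Lambda<\infty.\tag{H}
\end{equation}
\end{theorem}

The statement for a general critical parameter follows by a change of coordinates.

\begin{theorem}[Mallein and Shi \cite{MaS23}]\label{thm:general}
Under \eqref{eq:crit}, the conclusion of Theorem~\ref{thm:main} holds for the martingale \eqref{eq:Z}, with $Y(\theta^*\x)$ and $\tY(\theta^*\x)$ in place of $Y(\x)$ and $\tY(\x)$ in \eqref{H}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to the process $\theta^*X_t(u)+t\kappa(\theta^*)$. It satisfies \eqref{eq:boundary} and \eqref{eq:var}, and its branching L\'evy measure is the image of $\Lambda$ under $\x\mapsto\theta^*\x$.
\end{proof}

Apart from standard facts on martingales, Poisson measures and L\'evy processes, the proof of Theorem~\ref{thm:main} relies on two quoted results: the many-to-one lemma, and the integrability of the ladder heights of a centred random walk with finite variance. Both are stated in Section~\ref{sec:conv}, where we show that $Z_\infty$ exists. Section~\ref{sec:kpp} contains the main identity. In Section~\ref{sec:proof} we interpret \eqref{H} and prove the two implications.

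From now on \eqref{eq:boundary} and \eqref{eq:var} are in force, and $C$ denotes a finite constant that may change from line to line.

\section{The many-to-one lemma and the limit of the derivative martingale}\label{sec:conv}

\subsection{The many-to-one lemma}

The following result is taken from \cite[Lemma 2.2]{BeM19}; see \cite{BeM18} for the characteristics of $\xi$.

\begin{lemma}[Many-to-one lemma]\label{lem:mto}
There is a L\'evy process $\xi$ such that, for every $t\ge 0$ and every measurable functional $F\ge0$,
\[
\E\sum_{u\in\calN_t}F(X_s(u),s\le t)=\E\big[e^{\xi_t}F(\xi_s,s\le t)\big].
\]
Its L\'evy measure is the restriction of $\int\sum_je^{-x_j}\delta_{x_j}\,\Lambda(\dd\x)$ to $\R\setminus\{0\}$.
\end{lemma}

By \eqref{eq:boundary} and \eqref{eq:var}, we have $\E\xi_t=0$ and $\E\xi_t^2=\nu t$. Hence $\xi$ oscillates, and $\xi_t/\sqrt t$ converges in law to a centred Gaussian variable $\eta$ of variance $\nu$. Moreover, the L\'evy measure of $\xi$ has a finite second moment. Together with \eqref{eq:exp}, this gives
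\begin{equation}\label{eq:D}
\int_\calP D\,\dd\Lambda<\infty,\qquad\text{where }D(\x):=\sum_{j\ge2}e^{-x_j}+\sum_{j\ge1}x_j^2e^{-x_j}.
\end{equation}

\subsection{Convergence of the derivative martingale}

\begin{lemma}\label{lem:walk}
Let $m_t(b)=\E\big[(b+\xi_t)\ind{\inf_{s\le t}\xi_s\ge-b}\big]$. Then $b\le m_t(b)\le C(1+b)$ for all $b,t\ge0$.
\end{lemma}

\begin{proof}
With $\tau=\inf\{s:\xi_s<-b\}$, we have $m_t(b)=\E(b+\xi_{t\wedge\tau})^+$. This is non-decreasing in $t$, by convexity, and equals $b$ at $t=0$. Let $T$ be the first integer time at which $\xi<-b$. For every integer $n$, optional stopping gives
\[
m_n(b)\le\E\big[(b+\xi_n)\ind{T>n}\big]=b-\E\big[(b+\xi_T)\ind{T\le n}\big]\le\E|\xi_T|.
\]
A centred random walk with finite non-zero variance has integrable strict ladder heights \cite[Section XVIII.5, Theorem 1]{Fel71}. Thus $|\xi_T|$ is the first point above $b$ of a renewal process with integrable steps. Wald's identity and the elementary renewal theorem yield $\E|\xi_T|\le C(1+b)$.
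\end{proof}

\begin{proposition}\label{prop:conv}
Almost surely, $W_t\to0$, $\inf_{u\in\calN_t}X_t(u)\to\infty$, and $Z_t$ converges to a limit $Z_\infty\in[0,\infty)$. Moreover, for all $b,t\ge0$,
\begin{equation}\label{eq:apriori}
\E\min\Big(1,\sum_{u\in\calN_t}(b+X_t(u))^+e^{-b-X_t(u)}\Big)\le C(1+b)e^{-b}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A_b$ be the event that no particle ever enters $(-\infty,-b)$. Outside $A_b$ we have $\sup_tW_t>e^b$, so $\P(A_b^c)\le e^{-b}$ by Doob's inequality. By Lemma~\ref{lem:mto},
\[
\E[W_t\mathbf 1_{A_b}]\le\P\Big(\inf_{s\le t}\xi_s\ge-b\Big)\longrightarrow0\qquad\text{as }t\to\infty.
\]
Since $b$ is arbitrary, the limit of the non-negative martingale $W$ is zero. Consequently $\inf_uX_t(u)\ge-\log W_t\to\infty$. Next, set
\[
S_t=\sum_{u\in\calN_t}(b+X_t(u))e^{-X_t(u)}\ind{\inf_{s\le t}X_s(u)\ge-b}.
\]
By the branching property and Lemmas~\ref{lem:mto} and~\ref{lem:walk}, $S$ is a non-negative submartingale with $\E S_t=m_t(b)\le C(1+b)$. It therefore has a finite limit. On $A_b$ we have $S_t=Z_t+bW_t$, so $Z_t$ converges almost surely. The limit is non-negative because all positions are eventually positive. Finally, the sum in \eqref{eq:apriori} equals $e^{-b}S_t$ on $A_b$, so the left-hand side is at most $\P(A_b^c)+e^{-b}\,\E S_t$.
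\end{proof}

\section{Marked particles and the KPP equation}\label{sec:kpp}

\subsection{The integrated equation}

In this section $f\colon\R\to[0,1]$ is measurable, with the convention $f(\infty)=0$. We assume that for some $K\ge1$,
\[
f(y)\le h_K(y):=\min\big(1,K(1+y^+)e^{-y}\big),\qquad y\in\R.
\]
Given $x\in\R$ and $t\ge 0$, mark each $u\in\calN_t$ independently with probability $f(x+X_t(u))$. By Lemma~\ref{lem:mto}, the number of marked particles has finite mean. The probability that there is at least one is
\[
V_tf(x):=1-\E\prod_{u\in\calN_t}\big(1-f(x+X_t(u))\big).
\]
The branching property gives $V_tV_s=V_{t+s}$.

If $J$ counts the successes in independent trials with probabilities $p_1,p_2,\ldots$, we write $\Phi(p_j,j\ge1)=\E(J-1)^+$. This function is non-decreasing in each $p_j$. Since $(J-1)^+$ is the number of successes that follow an earlier success,
\begin{equation}\label{eq:Phi}
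\sum_{j\ge1}p_j-1\ \le\ \Phi(p_j,j\ge1)\ \le\ \min\Big(1,\sum_{j\ge1}p_j\Big)\sum_{j\ge2}p_j.
\end{equation}
We define the absorption term $Qf$, its total rate $I(f)\in[0,\infty]$, and the weighted mass $G_f$ by
\[
Qf(y)=e^y\int_\calP\Phi\big(f(y+x_j),j\ge1\big)\Lambda(\dd\x),\qquad
I(f)=\int_\R Qf(y)\,\dd y,\qquad
G_f(z)=\int_{-\infty}^ze^yf(y)\,\dd y.
\]
Note that $G_f(0)\le1$.

\begin{lemma}\label{lem:key}
For all $t\ge0$,
\begin{equation}\label{eq:key}
\E\,G_f(\xi_t)=G_{V_tf}(0)+\int_0^t\dd s\int_\R Q(V_{t-s}f)(y)\,\P(\xi_s>y)\,\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and let $M<\infty$ be the number of marked particles. Call an \emph{event} any atom $(s,\x)$, with $s\le t$, of the Poisson measure of an individual $u$ alive just before time $s$. An event starts one family at each position $X_{s-}(u)+x_j$, the first of them being the future of $u$ itself. Let $J$ be the number of these families that contain a marked particle at time $t$.

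Each individual is separated from the initial one by finitely many generations. So if $M\ge1$, the ancestral lines of the marked particles form a finite tree with $M$ leaves. Its branch points are the events with $J\ge2$, and $J$ branches leave such a point. Counting leaves, we get
\[
M=\ind{M\ge1}+\sum_{\text{events}}(J-1)^+.
\]

Given an event and its past, the families that it starts are independent shifted copies of the process. The $j$th one contains a marked particle with probability $V_{t-s}f(x+X_{s-}(u)+x_j)$. We take expectations and apply the compensation formula to the Poisson measure of each individual. All terms are non-negative, and $s-$ can be replaced by $s$ under the time integral. This gives
\[
\E\sum_{u\in\calN_t}f(x+X_t(u))=V_tf(x)+\int_0^t\E\sum_{u\in\calN_s}e^{-x-X_s(u)}\,Q(V_{t-s}f)(x+X_s(u))\,\dd s.
\]
Multiplying by $e^x$ and using Lemma~\ref{lem:mto}, we obtain the KPP equation in mild form:
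\[
\E\big[e^{x+\xi_t}f(x+\xi_t)\big]=e^xV_tf(x)+\int_0^t\E\big[Q(V_{t-s}f)(x+\xi_s)\big]\,\dd s.
\]
Integration over $x\in(-\infty,0)$ yields \eqref{eq:key}, by Tonelli's theorem.
\end{proof}

\subsection{The solution associated with the derivative martingale}

We shall apply \eqref{eq:key} to the first and the last of the functions
\[
\phi_0(x)=x^+e^{-x},\qquad\phi_t=V_t\phi_0,\qquad\phi_\infty(x)=1-\E\exp(-e^{-x}Z_\infty).
\]

\begin{lemma}\label{lem:wave}
There is $K\ge1$ such that $\phi_t\le h_K$ for all $t\in[0,\infty]$. Moreover, $\phi_t\to\phi_\infty$ pointwise as $t\to\infty$, and $V_t\phi_\infty=\phi_\infty$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For finite $t$, the bound is trivial when $x\le0$. When $x\ge0$ it follows from \eqref{eq:apriori}, because $1-\prod(1-p_u)\le\min(1,\sum p_u)$. By Proposition~\ref{prop:conv}, almost surely $\sup_u\phi_0(x+X_t(u))\to0$, and for $t$ large
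\[
\sum_{u\in\calN_t}\phi_0(x+X_t(u))=e^{-x}(Z_t+xW_t)\longrightarrow e^{-x}Z_\infty.
\]
The product defining $\phi_t(x)$ thus tends to $\exp(-e^{-x}Z_\infty)$. Hence $\phi_t\to\phi_\infty$ and $\phi_\infty\le h_K$. Finally,
\[
|\phi_{t+r}(x)-V_t\phi_\infty(x)|\le\E\sum_{u\in\calN_t}|\phi_r-\phi_\infty|(x+X_t(u)),
\]
which tends to $0$ as $r\to\infty$ by dominated convergence, since $|\phi_r-\phi_\infty|\le h_K$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{An integral test for (H)}

Put
\[
\bY=Y+\tY,\qquad L=\log\max(\bY,2),\qquad B=\{\x\in\calP:\bY(\x)>2\}.
\]
The term $(1+x_1^+)e^{-x_1}$ of $\bY$ is at most $\sqrt e$ if $x_1\ge-1/2$, and at most $4x_1^2e^{-x_1}$ otherwise. Hence $\bY\le\sqrt e+4D$. As $\sqrt e<2$, it follows that $\bY\le CD$ on $B$. By \eqref{eq:D},
\begin{equation}\label{eq:B}
\int_B\bY\,\dd\Lambda<\infty.
\end{equation}
The next lemma is a form of \cite[Lemma B.1]{Aid13}, also used in \cite{MaS23}. We include its proof.

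\begin{lemma}\label{lem:H}
Condition \eqref{H} holds if and only if $\int_B(YL^2+\tY L)\,\dd\Lambda<\infty$.
\end{lemma}

\begin{proof}
The integrand of \eqref{H} vanishes outside $B$. On $B$, for $0\le w\le\bY$ and $k\in\{1,2\}$, we have
\[
w\big(\log_+(w-1)\big)^k\le wL^k\le Cw\big(\log_+(w-1)\big)^k+C\,\bY.
\]
Indeed, if $w\ge\bY^{1/2}$ then $L\le2\log w\le2\log2+2\log_+(w-1)$, and otherwise $wL^k\le\bY^{1/2}(\log\bY)^k\le C\,\bY$. Take $(w,k)=(Y,2)$ and $(w,k)=(\tY,1)$, and use \eqref{eq:B}.
\end{proof}

\begin{proposition}\label{prop:test}
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then $I(h_K)<\infty$ for every $K\ge1$.
\item[(ii)] If $I(f)<\infty$ for some $f$ with $f\ge c\,\phi_0$, where $c>0$, then \eqref{H} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we first fix $\x$ with $D(\x)<\infty$ and integrate in $y$.

(i) Write $\Phi_y=\Phi(h_K(y+x_j),j\ge1)$, and let $Y_2$ and $\tY_2$ be the sums $Y$ and $\tY$ restricted to $j\ge2$. Constants may depend on $K$. By \eqref{eq:Phi} and the bound $G_{h_K}(z)\le C(1+z^2)$,
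\[
\int_{-\infty}^0e^y\Phi_y\,\dd y\le\sum_{j\ge2}e^{-x_j}G_{h_K}(x_j)\le CD.
\]
For $y\ge0$ we have $h_K(y+x_j)\le Ke^{-y}(1+y+x_j^+)e^{-x_j}$. The sum of these bounds over all $j$ is at most $K(1+y)e^{-y}\,\bY\le Ce^{L-y/2}$. Using \eqref{eq:Phi} again and splitting the integral at $y=2L$, we find
\[
\int_0^\infty e^y\Phi_y\,\dd y\le C\int_0^\infty\big((1+y)Y_2+\tY_2\big)\min(1,e^{L-y/2})\,\dd y\le C(Y_2L^2+\tY_2L).
\]
Outside $B$ this is at most $CD$, and on $B$ it is at most $C(YL^2+\tY L)$. We conclude with \eqref{eq:D} and Lemma~\ref{lem:H}.

(ii) Write $\Phi_y=\Phi(f(y+x_j),j\ge1)$. We have $f(z)\ge cze^{-z}$ for every real $z$, so \eqref{eq:Phi} gives
\[
e^y\Phi_y\ge c\sum_{j\ge1}(y+x_j)e^{-x_j}-e^y.
\]
For $\x\in B$, integrate over $y\in[0,L]$. Since $e^L=\bY$ and $Lx_j\ge Lx_j^+-L^2/4-x_j^2$, we get
\[
\int_\R e^y\Phi_y\,\dd y\ge c\sum_{j\ge1}\Big(\frac{L^2}2+Lx_j\Big)e^{-x_j}-\bY\ge c\Big(\frac{YL^2}4+\tY L\Big)-cD-\bY.
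\]
The left-hand side has $\Lambda$-integral $I(f)<\infty$. The terms $D$ and $\bY$ are integrable on $B$ by \eqref{eq:D} and \eqref{eq:B}. Lemma~\ref{lem:H} now yields \eqref{H}.
\end{proof}

\subsection{The sufficient part}

\begin{proof}[Proof of the sufficient part of Theorem~\ref{thm:main}]
Assume \eqref{H}. Since $G_{\phi_0}(z)=(z^+)^2/2$, identity \eqref{eq:key} with $f=\phi_0$ gives
\begin{equation}\label{eq:suff}
\frac12\,\E\big[(\xi_t^+)^2\big]\le1+\int_0^tI(\phi_s)\,\dd s.
\end{equation}
Suppose that $Z_\infty=0$ almost surely. By Lemma~\ref{lem:wave}, $\phi_s\to0$ pointwise and $\phi_s\le h_K$. For every $y$ and $\Lambda$-almost every $\x$, the series $\sum_jh_K(y+x_j)$ converges, and therefore
\[
\Phi(\phi_s(y+x_j),j\ge1)\le\sum_{j\ge1}\phi_s(y+x_j)\longrightarrow0\qquad\text{as }s\to\infty.
\]
As $\Phi$ is monotone and $I(h_K)<\infty$ by Proposition~\ref{prop:test}(i), dominated convergence shows that $I(\phi_s)\le I(h_K)$ tends to $0$. The right-hand side of \eqref{eq:suff} is thus $o(t)$. But the central limit theorem and Fatou's lemma give $\liminf_{t\to\infty}\E[(\xi_t^+)^2]/t\ge\nu/2>0$. This contradiction proves that $\P(Z_\infty>0)>0$.
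\end{proof}

\subsection{The necessary part}

\begin{proof}[Proof of the necessary part of Theorem~\ref{thm:main}]
Assume that $\P(Z_\infty>0)>0$, and write $g(y)=e^y\phi_\infty(y)$, $G=G_{\phi_\infty}$ and $I=I(\phi_\infty)$. The function $g$ is positive. It is non-decreasing, because $\lambda\mapsto(1-e^{-\lambda z})/\lambda$ is non-increasing for each $z\ge0$. By Lemma~\ref{lem:wave}, $g(y)\le K(1+y^+)$, and \eqref{eq:key} with $f=\phi_\infty$ reads
\[
\E\,G(\xi_t)=G(0)+\int_\R Q\phi_\infty(y)\int_0^t\P(\xi_s>y)\,\dd s\,\dd y.
\]
The left-hand side is at least $g(0)\,\E\xi_t^+$, which is unbounded in $t$. Hence $I>0$. For each $y$, $\P(\xi_s>y)\to1/2$ as $s\to\infty$, so Fatou's lemma gives
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac{\E\,G(\xi_t)}t\ge\frac I2.
\end{equation}

On the other hand, the properties of $g$ imply that for all $r\ge1$ and $z\in\R$,
\[
G(z)\le1+g(r)z^++2Kz^2\ind{|z|>r}.
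\]
Fix $A>0$, and take $z=\xi_t$ and $r=A\sqrt t$. We have $\E\xi_t^+\le\sqrt{\nu t}$. Also, by the central limit theorem,
\[
\E\Big[\frac{\xi_t^2}t\ind{|\xi_t|>A\sqrt t}\Big]=\nu-\E\Big[\frac{\xi_t^2}t\ind{|\xi_t|\le A\sqrt t}\Big]\longrightarrow\E\big[\eta^2\ind{|\eta|>A}\big].
\]
Comparing with \eqref{eq:lower}, we obtain
\[
\frac I2\le A\sqrt\nu\,\liminf_{r\to\infty}\frac{g(r)}r+2K\,\E\big[\eta^2\ind{|\eta|>A}\big].
\]
The right-hand side is finite, so $I<\infty$. For $A$ large the last term is smaller than $I/2$, so $\liminf_{r\to\infty}g(r)/r>0$. As $g$ is positive and non-decreasing, there is $c>0$ with $g(y)\ge cy$ for all $y\ge0$. In other words, $\phi_\infty\ge c\,\phi_0$. Proposition~\ref{prop:test}(ii), applied to $\phi_\infty$, gives \eqref{H}.
\end{proof}

\end{document}
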